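\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\pl}{\mathfrak p}
\newcommand{\ul}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\tx}{\tilde x}
\newcommand{\tih}{\tilde h}
\newcommand{\tr}{{}^t}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\rek}{\medskip\noindent{\bf Remark: }}

\begin{document}

\title{Mukai flops of type $E_6$ and powers of a nilpotent operator}
\author{Claude}
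\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

I give a short proof of Chaput's descriptions of the Mukai flops of Scorza varieties, which include type $E_{6,I}$, and of the flop of type $E_{6,II}$. A cotangent form acts on the ambient representation as a nilpotent operator $e$. The flop exchanges the image and the kernel of $e^2$ in the first case, and of $e^3$ in the second. The descriptions follow by computing these two powers.

\begin{center}{\bf Introduction}\end{center}

Let $G$ be a connected reductive group over $\C$, and let $B$ be a non-degenerate invariant symmetric form on its Lie algebra $\g$. For a point $x$ of a flag variety $\cP$, let $\pl_x$ be the Lie algebra of the stabilizer and $\ul_x=\pl_x^\perp$ that of its unipotent radical. I identify $e\in\ul_x$ with the cotangent form $\xi x\mapsto B(e,\xi)$, so that the moment map $T^*\cP\to\g$ is $(x,e)\mapsto e$. If the moment maps of two flag varieties $\cP,\cQ$ are birational onto the same image, they define a Mukai flop
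$$\mu:T^*\cP\dashrightarrow T^*\cQ ,$$
which does not depend on $B$. The projection $T^*\cQ\to\cQ$ will be denoted $\pi$.

Namikawa \cite{namikawa} reduced these flops to those of types $A$, $D$, $E_{6,I}$ and $E_{6,II}$, and the main result of Chaput's article \cite{chaput} is a description of the last two. He treats $E_{6,I}$ together with the flops $T^*X\dashrightarrow T^*X^\vee$ of all Scorza varieties, the projective spaces over a composition algebra $\cA$. His statements are the following.
\begin{itemize}
\item A generic cotangent form on $X$ is conormal to a unique $\cA$-hyperplane. This hyperplane is given by the quadratic representation of a Jordan algebra, and it is the image of the form under $\pi\circ\mu$ \cite[theorem 3.3]{chaput}.
\item The rest of the flop is given by a canonical isomorphism, which is induced by a Hessian of the determinant \cite[theorem 4.1, proposition 4.1]{chaput}.
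\item The $\cA$-blow-up of the zero section resolves $\mu$ minimally \cite[theorem 4.2]{chaput}.
\item In type $E_{6,II}$, a cotangent form yields two skew-forms on $\C^5$, and $\pi\circ\mu$ is given by an explicit 3-dimensional subspace attached to them \cite[theorem 4.3]{chaput}.
\end{itemize}

I prove all of these, and the existence of the flops, by one argument. In type $A$, the flop between dual grassmannians replaces the image of $e$ by its kernel \cite{namikawa}. The same rule holds here with $e^2$ or $e^3$ in place of $e$. With notations explained below, these powers are
$$
e^2v=2\scal{v,U_f\tx}\,\tx
\qquad\text{and}\qquad
e^3c=3\,\omega_2(c,k_1)\,\ell_1-3\,\omega_1(c,k_2)\,\ell_2 ,
$$
and their kernels are exactly Chaput's hyperplane and Chaput's 3-dimensional subspace.

\medskip

The proofs in \cite{chaput} use Clifford algebras and triality, orbits of spinors and of pencils of skew-forms, a study of the tangent bundle of $E_6/P_3$, and a tangency criterion quoted from \cite{dual}. Fu \cite[theorem 6.1]{fu} later showed that the graph closure of each fundamental flop is a homogeneous vector bundle, by comparing it with the Jacobson--Morozov resolution of the relevant nilpotent orbit. This is the bundle called $\Lambda$ below. His proof starts from the list of these orbits, and to reach the statements above one must still compute the flop. In type $E_{6,I}$, Chaput and Fu \cite{cf} refer back to \cite{chaput} for that computation.

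Here the computation itself shows that $\Lambda$ is the graph closure. No classification of orbits, nilpotent or otherwise, is needed, nor is the Jacobson--Morozov theorem. I use only textbook facts on Jordan algebras and highest weight modules. The dimension count for $\Lambda$ goes back to Steinberg \cite{steinberg}, and the identification of a graph closure through the irreducibility of a bundle also appears in \cite[lemma 2]{cf}.

Sections \ref{cube} and \ref{square} compute $e^3$ and $e^2$. Section \ref{flops} proves a general criterion (theorem \ref{criterion}) and deduces the four statements (theorem \ref{hyperplane}, proposition \ref{hessian}, theorems \ref{blowup} and \ref{second}). It ends with the exact locus where the flops are defined. The side results of \cite{chaput}, on spinors, on lines through a point and on the smaller orbits, are neither used nor reproved.

\tableofcontents

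\section{Two skew-forms in $\C^5$ and the cube of a cotangent form}
\label{cube}

\subsection{Notations for $E_6/P_3$}

Let $G$ be simply connected of type $E_6$, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ numbered as in \cite{bourbaki}. Let $V$ be the 27-dimensional module of highest weight $\varpi_1$. The varieties of lines in $G/P_1\subset\PP V$ and in $G/P_6\subset\PP V^*$ are
$$Y=G/P_3\subset G(2,V)\qquad\text{and}\qquad Y^\vee=G/P_5\subset G(2,V^*)$$
\cite[theorem 4.3]{lm}. The diagram automorphism exchanges $(V,Y)$ and $(V^*,Y^\vee)$. Let $\alpha\in Y$ and $\beta\in Y^\vee$ be the base points.

Grade $\g$ and $V$ by the coefficient of $\alpha_3$, shifting the grading of $V$ so that it starts at $0$. Then $\g=\g_{-2}\oplus\dots\oplus\g_2$, and $\ul_\alpha=\g_1\oplus\g_2$ is generated by $\g_1$. The derived group of the Levi factor is $SL(L)\times SL(C)$, with $\dim L=2$ and $\dim C=5$. Fix volume forms on $L$ and $C$; in particular $L\simeq L^*$. The lists of roots and weights give the standard decompositions
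\begin{equation}\label{branching}
\begin{gathered}
\g_1=L\otimes\wedge^2C^*,\qquad \g_2=C,\\
V_0=C,\qquad V_1=L\otimes C^*,\qquad V_2=\wedge^3C^*,\qquad V_3=L .
\end{gathered}
\end{equation}
(The highest weights of $V_0,\dots,V_3$ are $\varpi_2-\varpi_3$, $\varpi_1+\varpi_6-\varpi_3$, $\varpi_4-\varpi_3$ and $\varpi_1$.)

The line $\alpha$ is $\PP L$. The affine tangent spaces to $G/P_1$ along it, each of dimension 17, span the $P_3$-submodule $\g L$ of $V_1\oplus V_2\oplus V_3$. For dimension reasons $\g L$ is this whole sum, so $C=V/\g L$. Thus $L$ and $C$ are the fibers at $\alpha$ of the bundles with the same names in \cite{chaput}.

The coefficient of $\alpha_3$ is $5/3$ in the weights of $L$ and $-4/3$ in those of $C$, so $\g_1\simeq\Hom(L,\wedge^2C^*)$ under the whole Levi factor. The projection $\ul_\alpha\to\g_1$ therefore defines an equivariant bundle map
$$p:T^*Y\to\Hom(L,\wedge^2C^*).$$
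By Schur's lemma it is the only one up to a scalar. So, up to a scalar, it is the map used in \cite[theorem 4.3]{chaput}.

\subsection{Computation of the cube}

For $\omega_1,\omega_2\in\wedge^2C^*$, set
$$K(\omega_1,\omega_2)=\{c\in C:\ \omega_2(c,\ker\omega_1)=\omega_1(c,\ker\omega_2)=0\}.$$
This is the space $U(\omega_1,\omega_2)$ of \cite{chaput}. Define $k_i\in C$ by $\omega_i\wedge\omega_i\wedge\varphi=2\varphi(k_i)$ for all $\varphi\in C^*$. Then $k_i$ spans $\ker\omega_i$ if $\omega_i$ has rank 4, and $k_i=0$ otherwise.

\begin{lemm}\label{e3}
Let $e\in\ul_\alpha$ have component $e_1=\ell_1\otimes\omega_1+\ell_2\otimes\omega_2$ in $\g_1$, where $\ell_1\wedge\ell_2=1$. Then $e^3$ vanishes on $\g L$ and, up to a fixed non-zero constant,
$$e^3c=3\,\omega_2(c,k_1)\,\ell_1-3\,\omega_1(c,k_2)\,\ell_2\qquad(c\in C).$$
So $\im e^3\subset L$, and if $e^3$ has rank 2, then $\ker e^3/\g L=K(\omega_1,\omega_2)$.
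\end{lemm}

\begin{proof}
For degree reasons $e^3=e_1^3$, and this operator kills $V_1\oplus V_2\oplus V_3$. Since $V$ is generated by $V_0$ under $\g_1$, the three maps $\g_1\otimes V_i\to V_{i+1}$ are non-zero. By Pieri's rule, $V_{i+1}$ occurs only once in $\g_1\otimes V_i$. So, up to non-zero constants, $\ell\otimes\omega$ acts on $V_0,V_1,V_2$ by
$$
c\mapsto\ell\otimes\iota_c\omega,\qquad
\ell'\otimes\varphi\mapsto(\ell\wedge\ell')\,\omega\wedge\varphi,\qquad
\tau\mapsto(\omega\wedge\tau)\,\ell ,
$$
where $\iota_c\omega=\omega(c,\cdot)$. Hence
$$
e_1^3c=(\omega_1\wedge\tau)\,\ell_1+(\omega_2\wedge\tau)\,\ell_2,
\qquad\text{with }\ \tau=\omega_1\wedge\iota_c\omega_2-\omega_2\wedge\iota_c\omega_1 .
$$
The 6-form $\omega_1\wedge\omega_1\wedge\omega_2$ is zero. Contracting it with $c$ gives
$2\,\omega_1\wedge\omega_2\wedge\iota_c\omega_1=-\omega_1\wedge\omega_1\wedge\iota_c\omega_2$. Therefore
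$$\omega_1\wedge\tau=\tfrac32\,\omega_1\wedge\omega_1\wedge\iota_c\omega_2=3\,\omega_2(c,k_1).$$
Exchanging the indices changes the sign of $\tau$ and gives the other coefficient. If $e^3$ has rank 2, then $k_1,k_2\neq0$, and the last claim follows.
\end{proof}

\begin{lemm}\label{ex3}
There is $e\in\ul_\alpha\cap\ul_\beta$ such that $e^3$ has rank 2.
\end{lemm}

\begin{proof}
Take for $\ell_1,\ell_2$ a weight basis of $L$. Let $c_1,\dots,c_5$ be a weight basis of $C$, starting from the lowest weight $-\varpi_6$ and adding in turn $\alpha_6,\alpha_5,\alpha_4,\alpha_2$. The $\ell_k\otimes c_i^*\wedge c_j^*$ are root vectors. The lowest one has root $\alpha_3$ and $\{i,j\}=\{4,5\}$, so in general the coefficient of $\alpha_5$ is the cardinality of $\{i,j\}\cap\{1,2\}$. Thus $e=\ell_1\otimes\omega_1+\ell_2\otimes\omega_2$ lies in $\ul_\alpha\cap\ul_\beta$ for
$$\omega_1=c_1^*\wedge c_3^*+c_2^*\wedge c_4^*,\qquad \omega_2=c_1^*\wedge c_4^*+c_2^*\wedge c_5^* .$$
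The kernels of these forms are spanned by $c_5$ and $c_3$. The linear forms $\omega_2(\cdot,c_5)=c_2^*$ and $\omega_1(\cdot,c_3)=c_1^*$ are independent, so $e^3$ has rank 2.
\end{proof}

In this basis, $\beta$ is the span of $c_1^*,c_2^*\in C^*\subset V^*$. Applying $SL(C)$, we see that every plane in $C^*$ belongs to $Y^\vee$. Taking annihilators thus defines a map from the relative grassmannian $G(3,C)$ to $Y^\vee$.

\section{The square of a cotangent form on a Scorza variety}
\label{square}

\subsection{Notations for Jordan algebras}

Let $\cA$ be a complex composition algebra of dimension $a$, with norm $N$. Let $n\geq3$, with $n=3$ if $a=8$. Let $V=H_n(\cA)$ be the Jordan algebra of hermitian matrices, with product $u\circ v=\frac12(uv+vu)$. The form $\scal{u,v}=\operatorname{tr}(u\circ v)$ identifies $V^*$ with $V$. Set
$$U_uf=2u\circ(u\circ f)-u^2\circ f,\qquad D_{u,f}\,v=(U_{u+v}-U_u-U_v)f=D_{v,f}\,u .$$
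When the matrix products involved are associative, $U_uf=ufu$ and $D_{u,f}\,v=ufv+vfu$. I use the following classical facts \cite{fk,jacobson,springer}.
\begin{itemize}
\item We have $\tr U_u=U_u$, $\tr D_{u,f}=D_{f,u}$ and
\begin{equation}\label{jordan}
D_{u,f}^2=D_{U_uf,f}+2\,U_uU_f .
\end{equation}
In an associative algebra, both sides of (\ref{jordan}) map $v$ to $ufufv+2ufvfu+vfufu$. This suffices by Macdonald's theorem, as the identity has three variables and is linear in one.

\item Let $G$ be the identity component of the group of linear maps preserving $\det$ up to a scalar. It is reductive, stable under transposition and irreducible on $V$. Its Lie algebra $\g$ is spanned by the $D_{u,f}$, and $U:V\to\Hom(V^*,V)$ is equivariant.

\item The Scorza variety $X\subset\PP V$ of rank one elements is the closed $G$-orbit. It has dimension $a(n-1)$, and it is $E_6/P_1$ when $a=8$.
\end{itemize}
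Let $X^\vee$ be the same variety in $\PP V^*$, on which $\g$ acts by $\xi\cdot f=-\tr\xi f$. I write $\tx,\tih$ for non-zero vectors above $x\in X$, $h\in X^\vee$, and $\widehat T_x=\g\tx$, $\widehat T_h=\g\cdot\tih$ for the affine tangent spaces. The formula
\begin{equation}\label{rankone}
U_{\tx}f=\scal{\tx,f}\,\tx
\end{equation}
is clear for the elementary matrix $E_{11}$, so it holds for all $x\in X$.

Points $x$ and $h$ are incident, written $x\vdash h$, if $\tih$ vanishes on $\widehat T_x$. For $\tx=E_{11}$, the space $\widehat T_x$ consists of the matrices supported on the first row and column. The incident $h$ are then the rank one elements of the complementary block $H_{n-1}(\cA)$. The $D_{u,f}$ with $u,f$ in this block kill $\tx$ and generate a group which is transitive on these $h$. So the incident pairs form the closed $G$-orbit in $X\times X^\vee$, of dimension $a(2n-3)$. The $\cA$-hyperplane defined by $h$ is $X_h=\{x:x\vdash h\}$.

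Finally, the symmetries of $D$ give $\scal{D_{v,f'}u,f}=\scal{D_{u,f}v,f'}$. Hence
$$B(D_{u,f},\xi)=\scal{\xi u,f}$$
defines a symmetric form on $\g$, familiar from the Tits--Kantor--Koecher construction. The formula shows that it is non-degenerate, $G$-invariant and preserved by $\xi\mapsto-\tr\xi$. I use this form to identify $T_x^*X$ with $\ul_x$. Every statement on $(V,X)$ then also holds for $(V^*,X^\vee)$.

\subsection{Computation of the square}

Since $T_xX\simeq\widehat T_x/\C\tx$, a cotangent form $e\in\ul_x$ is represented by some $f\in V^*$ with $\scal{\tx,f}=0$, in the sense that $B(e,\xi)=\scal{\xi\tx,f}$ for all $\xi$. By definition of $B$, this means that $e=D_{\tx,f}$.

\begin{lemm}\label{e2}
Let $f$ represent $e\in\ul_x$. For all $v\in V$ and $\xi\in\g$,
$$e^2v=2\scal{v,U_f\tx}\,\tx,\qquad ev\in\widehat T_x,\qquad e\,\xi\tx=B(e,\xi)\,\tx .$$
\end{lemm}

\begin{proof}
By (\ref{rankone}), $U_{\tx}f=0$. So (\ref{jordan}) gives $e^2v=2U_{\tx}U_fv=2\scal{\tx,U_fv}\tx$, and $U_f$ is symmetric. Next, $ev=D_{v,f}\tx\in\g\tx$. The last formula is the derivative of (\ref{rankone}) in the direction $\xi\tx$.
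\end{proof}

If $\tx=E_{11}$, we may take $f$ supported on the first row and column, with first column $(0,z_2,\dots,z_n)$. Then
\begin{equation}\label{veronese}
U_f\tx=f^2-f^2\circ E_{11}=(z_i\overline z_j)_{2\leq i,j\leq n}.
\end{equation}
So $f\mapsto[U_f\tx]$ is the quotient map $\cA^{n-1}\dashrightarrow\PP^{n-2}_{\cA}$ considered in \cite{chaput}.

\begin{lemm}\label{ex2}
There are incident points $x,h$ and $e\in\ul_x\cap\ul_h$ such that $e^2\neq0$.
\end{lemm}

\begin{proof}
Take $\tx=E_{11}$, $\tih=E_{nn}$ and $f=E_{1n}+E_{n1}$, which is orthogonal to both. Then $D_{\tx,f}\in\ul_x$ and $D_{f,\tih}\in\ul_h$. These are the same operator $e:v\mapsto E_{1n}v+vE_{n1}$, and $e^2E_{nn}=2E_{11}$.
\end{proof}

\section{Description of the Mukai flops}
\label{flops}

\subsection{Flops given by an image and a kernel}

Let $\cP,\cQ$ be any two flag varieties of a connected reductive group $G$, and let $\cR\subset\cP\times\cQ$ be the closed orbit. Set $\cP_y=\{x:(x,y)\in\cR\}$, and define $\cQ_x$ likewise. For $(x,y)\in\cR$, the variety $\cP_y$ is the orbit of $x$ under the stabilizer of $y$. This gives the canonical isomorphism of \cite[theorem 4.1]{chaput}:
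$$\mu_{x,y}:\ T_x\cP/T_x\cP_y\ =\ \g/(\pl_x+\pl_y)\ =\ T_y\cQ/T_y\cQ_x .$$
It maps the class of $\xi x$ to that of $\xi y$. In particular, it matches the two components of the velocity of any curve in $\cR$.

We also see that $e\in\ul_x$ vanishes on $T_x\cP_y$ if and only if $e\in\ul_y$. Consider the vector bundle over $\cR$
$$\Lambda=\{(x,y,e):\ (x,y)\in\cR,\ e\in\ul_x\cap\ul_y\}.$$
It is a closed irreducible subvariety of $T^*\cP\times T^*\cQ$, and
$$\dim\Lambda=\operatorname{codim}(\pl_x\cap\pl_y)+\operatorname{codim}(\pl_x+\pl_y)=\dim\cP+\dim\cQ .$$

As in \cite{chaput}, a resolution of a rational map is called minimal if every other one factors through it. The closure of the graph has this property, since any resolution maps to the product of the source and the target, with a dense open subset going into the graph.

\medskip

Assume now that $\cP\subset G(d,V)$ and $\cQ\subset G(d,V^*)$ for a $G$-module $V$, and write $L_x\subset V$, $L_y\subset V^*$ for the subspaces given by $x,y$. Fix an integer $m$, and call $e\in\g$ \emph{non-degenerate} if $e^m$ has rank $d$ on $V$.

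\begin{theo}\label{criterion}
Assume that $\dim\cP=\dim\cQ$ and that
\begin{itemize}
\item[(a)] $\im e^m\subset L_x$ whenever $e\in\ul_x$, and $\im\tr e^m\subset L_y$ whenever $e\in\ul_y$;
\item[(b)] there is $(x,y,e)\in\Lambda$ with $e$ non-degenerate.
\end{itemize}
Then there is a Mukai flop $\mu:T^*\cP\dashrightarrow T^*\cQ$, and $\Lambda$ is the closure of its graph. If $e\in T_x^*\cP$ is non-degenerate, there is a unique $y\in\cQ_x$ such that $e$ vanishes on $T_x\cP_y$, and
$$L_y=(\ker e^m)^\perp,\qquad \mu(x,e)=\bigl(y,\tr\mu_{x,y}^{-1}(e)\bigr).$$
\end{theo}

\begin{proof}
If $e$ is non-degenerate, (a) shows that
\begin{equation}\label{inverse}
e\in\ul_x\ \Longrightarrow\ L_x=\im e^m,\qquad\qquad
e\in\ul_y\ \Longrightarrow\ L_y=(\ker e^m)^\perp .
\end{equation}
The projection $\Lambda\to T^*\cP$ is a proper map between irreducible varieties of the same dimension. By (b) and (\ref{inverse}), one of its fibers is a single point, so it is surjective. The same holds for $\Lambda\to T^*\cQ$. Thus $\Lambda$, $T^*\cP$ and $T^*\cQ$ have the same image in $\g$.

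The non-degenerate elements form a dense open subset of this image. Over it, the three maps to $\g$ are isomorphisms, since (\ref{inverse}) gives their inverses. So the flop exists, and its graph over this subset is a dense open subset of $\Lambda$.

The existence of $y$ is the surjectivity of $\Lambda\to T^*\cP$, and its uniqueness and value are given by (\ref{inverse}). Finally, the cotangent forms $(x,e)$ and $(y,e)$ both come from the linear form $B(e,\cdot)$ on $\g/(\pl_x+\pl_y)$, which is the last formula.
\end{proof}

\subsection{The flop of a Scorza variety in terms of hyperplanes and Jordan algebras}

I return to the notations of section \ref{square}.

\begin{theo}\label{hyperplane}
There is a Mukai flop $\mu:T^*X\dashrightarrow T^*X^\vee$. Let $e\in T_x^*X$ be represented by $f$, and assume $U_f\tx\neq0$, as holds for generic $e$. Then there is a unique $h\in X^\vee$ such that $x\vdash h$ and $e$ vanishes on $T_xX_h$. We have
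$$h=[U_f\tx],\qquad \mu(x,e)=\bigl(h,\tr\mu_{x,h}^{-1}(e)\bigr).$$
\end{theo}

\begin{proof}
Apply theorem \ref{criterion} with $d=1$ and $m=2$. Condition (a) is lemma \ref{e2} for $X$ and $X^\vee$, and (b) is lemma \ref{ex2}. By lemma \ref{e2}, $(\ker e^2)^\perp$ is spanned by $U_f\tx$.
\end{proof}

It remains to express $\mu_{x,h}$. For $A\in V$, let $\sigma_A:V\to V^*$ be the symmetric map given by the Hessian of $\det$ at $A$. For $h\in X^\vee$, let $V(h)=\widehat T_h^{\,\perp}\subset V$.

\begin{prop}\label{hessian}
Let $x\vdash h$ and $A\in V(h)$. Then $\sigma_A(\tx)\in\C\tih$ and $\sigma_A(\widehat T_x)\subset\widehat T_h$. Use $\tx,\tih$ to identify $T_xX$ with $\widehat T_x/\C\tx$ and $T_hX^\vee$ with $\widehat T_h/\C\tih$. If $\sigma_A(\tx)=\tih$, then
$$\mu_{x,h}([v])=[\sigma_A(v)]\qquad\text{for all }v\in\widehat T_x .$$
\end{prop}

\noindent For $\tx=E_{11}$ and $\tih=E_{nn}$, one can take $A=E_{11}+\dots+E_{n-1,n-1}$.

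\begin{proof}
Let $e\in\ul_h$. By lemma \ref{e2} for $X^\vee$, we have $e\cdot V^*\subset\widehat T_h$, so $e$ kills $V(h)$. The maps $\exp(te)$ therefore fix $A$, and they preserve $\det$ because they are unipotent. Hence
\begin{equation}\label{commute}
e\cdot\sigma_A(v)=\sigma_A(ev)\qquad(e\in\ul_h,\ v\in V).
\end{equation}
In particular $\ul_h$ kills $\sigma_A(V(h))$. As $V^*$ is irreducible, the vectors killed by $\ul_h$ form an irreducible $\pl_h$-module, which must be $\C\tih$. So $\sigma_A(V(h))\subset\C\tih$. This gives the first claim, because $x\vdash h$ means that $\tx\in V(h)$. Since $\sigma_A$ is symmetric, it also gives $\sigma_A(\tih^\perp)\subset V(h)^\perp=\widehat T_h$, and $\widehat T_x\subset\tih^\perp$.

Assume $\sigma_A(\tx)=\tih$, and write $v=\xi\tx$, $\sigma_A(v)=\eta\cdot\tih$ with $\xi,\eta\in\g$. For $e\in\ul_x\cap\ul_h$, the last formula of lemma \ref{e2} turns (\ref{commute}) into
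$$B(e,\eta)\,\tih=B(e,\xi)\,\tih .$$
So $\eta\equiv\xi$ modulo $\pl_x+\pl_h$, as required.
\end{proof}

\subsection{The $\cA$-blow-up}

Let $\cR\subset X\times X^\vee$ be the incidence variety. As a fibration over $X$, it is the variety denoted $\PP N(X)^\vee$ in \cite{chaput}, where the following definition is made.

\begin{defi}
Let $\cL\subset\cR\times_XT^*X$ be the closure of the set of triples $(x,h,e)$ such that $U_f\tx\neq0$ and $h=[U_f\tx]$, where $f$ represents $e$. The $\cA$-blow-up of the zero section is the projection $\cL\to T^*X$.
\end{defi}

\begin{theo}\label{blowup}
$\cL$ is a subbundle of rank $a$ of the pull-back of $T^*X$ to $\cR$, and $\cL\to T^*X$ is the minimal resolution of $\mu$.
\end{theo}

\begin{proof}
By theorem \ref{hyperplane}, the triples in the definition are the points of $\Lambda$ with $e$ non-degenerate. So $\cL=\Lambda$, which is the closure of the graph of $\mu$. Its rank over $\cR$ is $2a(n-1)-a(2n-3)=a$.
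\end{proof}

\subsection{The flop of type $E_{6,II}$}

I now use the notations of section \ref{cube}.

\begin{theo}\label{second}
There is a Mukai flop $\mu:T^*Y\dashrightarrow T^*Y^\vee$, and $\pi\circ\mu$ is the composition
$$T^*Y\stackrel{p}{\longrightarrow}\Hom(L,\wedge^2C^*)\dashrightarrow G(3,C)\longrightarrow Y^\vee ,$$
where the middle map sends $\varphi$ to $K(\varphi(l_1),\varphi(l_2))$, for any basis $l_1,l_2$ of the fiber of $L$.
\end{theo}

\begin{proof}
Apply theorem \ref{criterion} with $d=2$ and $m=3$. Condition (a) follows from lemma \ref{e3} and the diagram automorphism. Condition (b) is lemma \ref{ex3}, since $(\alpha,\beta)$ is fixed by a Borel subgroup and so lies in $\cR$. By lemma \ref{e3}, for non-degenerate $e\in\ul_\alpha$ the plane $(\ker e^3)^\perp$ is the annihilator of $K(\omega_1,\omega_2)$ in $C^*$. This proves the formula over $\alpha$, hence everywhere by equivariance.
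\end{proof}

\rek Theorem \ref{criterion} also gives the cotangent component of this flop and its minimal resolution.

\medskip

The same formulas show where the flops are defined. For $Y$, this is obtained in \cite[corollary 4.3]{chaput} from the classification of pencils of skew-forms.

\begin{coro}
In $T^*X$ and in $T^*Y$, the non-degenerate forms make up a single open $G$-orbit, and the flop is defined exactly on this orbit.
\end{coro}

\begin{proof}
The kernel of the differential of a moment map is the symplectic orthogonal of the tangent space to the orbit. On the non-degenerate locus the moment map is an embedding, so all orbits there are open. This locus is irreducible, so it is one orbit.

On a cotangent space, the Pl\"ucker coordinates of $\pi\circ\mu$ are the $d\times d$ minors of $e^m$. Their common zeros are the degenerate forms, so it is enough to see that they have no common factor. For $X$, they include $N(z_2)$ and $N(z_3)$ up to a constant, by (\ref{veronese}), and these are coprime. For $Y$, their greatest common divisor $\delta$ is homogeneous and $SL(C)$-invariant, and it does not vanish at the element $e$ of lemma \ref{ex3}. The element of $SL(C)$ which scales $c_1^*,\dots,c_5^*$ by $t^3,t^3,t^{-2},t^{-2},t^{-2}$ maps $e$ to $te$. So $\delta(te)=\delta(e)\neq0$, and $\delta$ is constant.
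\end{proof}

\end{document}
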